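# Linear diffusion with a singular absorption potential and an unbounded convective flow: the optimal balance between potential and flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study very weak solutions of $-\Delta\omega+u\cdot\nabla\omega+V\omega=f$ in a bounded domain of $\mathbb R^N$, with no boundary condition. The flow $u$ is divergence free, and $f$ is integrable against the distance $\delta$ to the boundary. For every $1\le p\le\infty$ we find all nonincreasing $v$ such that $V\ge v(\delta)$ guarantees existence and uniqueness for all flows in $L^p\cap L^N_{loc}$. For $p>N$, and for flows of any size in $L^{N,1}$, the condition is $\int_0^1tv(t)\,dt=\infty$. For $(N-1)/2<p\le N$, it is $v(t)\ge c\,t^{-2(p+1)/(2p-N+1)}$ near $0$. For $p\le(N-1)/2$, no $v$ suffices. Earlier results required $V\ge c\delta^{-2}$ together with either $p>N$ or a small $L^{N,1}$ norm.

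## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set of class $C^{2,1}$, and let $\delta(x)=d(x,\partial\Omega)$. We consider
$$-\Delta\omega+u\cdot\nabla\omega+V\omega=f\quad\text{in }\Omega,\qquad f\in L^1(\Omega;\delta),\tag{1}$$
under the local assumptions
$$u\in L^N_{loc}(\Omega)^N,\qquad \operatorname{div}u=0,\qquad 0\le V\in L^1_{loc}(\Omega).\tag{H}$$
Particular cases are the stationary vorticity equation and the Schrödinger equation with a confining potential. A potential that blows up on $\partial\Omega$ can replace the boundary condition, whereas a flow that blows up there can carry mass inwards before it is absorbed. Our aim is to determine the exact balance between these effects.

**Definition 1.1 (Very weak solutions).** Let $N'=N/(N-1)$. A very weak solution (v.w.s.) of (1) is a function $\omega\in L^{N',\infty}(\Omega)$ such that
$$V\omega\in L^1(\Omega;\delta),\qquad \int_\Omega\omega\,(-\Delta\phi-u\cdot\nabla\phi+V\phi)=\int_\Omega f\phi\quad\forall\phi\in C^2_c(\Omega).$$
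If $u\notin L^{N,1}_{loc}$, we also require $\omega\in L^{s_0}_{loc}$ for some $s_0>N'$, so that $u\omega\in L^1_{loc}$.

For $u\in L^{N,1}$, this is the notion without boundary condition used by Díaz, Gómez-Castro, Rakotoson and Temam [6]. They proved existence, and uniqueness when $V\ge c\delta^{-r}$ with $r>2$ [6, Theorems 4.1 and 4.2]. Their flow is tangent to $\partial\Omega$, and it either lies in $L^{p,1}$ with $p>N$ or is small in $L^{N,1}$. Díaz, Gómez-Castro and Rakotoson [5] reached $r=2$ for the same flows, and this is the best previous result known to us. Interior singularities of $V$ are treated in [11].

Suppose that $V\ge v(\delta)$, where $v:(0,\infty)\to[0,\infty)$ is nonincreasing and may vanish away from $0$. For $p\ge1$ with $p>(N-1)/2$, set
$$r_p=\frac{2(p+1)}{2p-N+1}.$$
Our main result, Theorem 4.1, gives the following necessary and sufficient conditions for (1) to be uniquely solvable for all such $V$, all $f$, and all flows in a given space.

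| Space of flows | Condition on $v$ |
|---|---|
| $L^{N,1}$, or $L^p$ with $p>N$ | $\int_0^1tv(t)\,dt=\infty$ |
| $L^p$ with $\frac{N-1}2<p\le N$ | $\liminf_{t\to0}t^{r_p}v(t)>0$ |
| $L^p$ with $p\le\frac{N-1}2$ | no $v$ suffices |

Neither smallness nor tangency of $u$ is assumed. Since $r_N=2$, the potentials of [5] admit every flow in $L^N$. The potentials of [6] admit the flows in $L^p$ exactly when
$$p\ge\frac{(N-1)r+2}{2(r-1)},$$
and this exponent is smaller than $N$. For example, in dimension three, flows of finite energy correspond to $V\ge c\delta^{-3}$.

For $u=0$, the integral condition in the first row is familiar from the study of the Hopf lemma and of boundary data for $-\Delta+V$ [2, 9, 10, 14], and we claim no novelty in that case. The space $L^{N,1}$ is also known to be optimal for Green function bounds with general drifts [12]. The number $(N-1)/2$ is the threshold for interior boundedness of solutions. That threshold is reached by using Sobolev inequalities on well-chosen hypersurfaces, an idea of Frehse and Růžička which was brought to this setting by Kontovourkis [8]; see also Bella and Schäffner [3] and Albritton and Dong [1]. We combine this idea with the truncation method of [4] to obtain a version for $L^1$ data which includes the endpoint $r_p$.

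Section 2 contains the local tools, and Section 3 treats the dual problem. In Section 4 we prove the main theorem. We then show that uniqueness itself fails for powers below $r_p$, and that $L^N_{loc}$ cannot be replaced by $L^{N,\infty}_{loc}$ in (H).

## 2. Notations and preliminary results

We write $n=N-1$, $\|f\|_\delta=\int_\Omega|f|\delta$, and
$$L\omega=-\Delta\omega+\operatorname{div}(u\omega),\qquad L^*\phi=-\Delta\phi-u\cdot\nabla\phi .$$
The space $L^{N',\infty}$ is normed by $\sup_E|E|^{-1/N}\int_E|\omega|$ and is the dual of $L^{N,1}$. We denote by $\mathcal V$ the divergence-free fields in $C_c^\infty(\Omega)^N$. Fields in the $L^p$ closure of $\mathcal V$ are tangent to $\partial\Omega$ in the weak sense. The first Dirichlet eigenpair of $-\Delta$ is $(\lambda_1,\varphi_1)$, and $\varphi_1$ is comparable to $\delta$.

Let $D_t=\{\delta>t\}$ and $S_t=\{\delta=t\}$. Fix $t_*\in(0,1)$ such that $\delta$ is $C^2$ on $\{\delta\le t_*\}$ and the surfaces $S_t$, $t\le t_*$, are uniformly bi-Lipschitz to $\partial\Omega$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\eta_t=1-\chi(\delta/t)$.

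For $k>0$, let $T_k(a)=\max(-k,\min(a,k))$ and $\beta_k(a)=k^{-1}\int_0^aT_k$. Then $0\le\beta_k(a)\le|a|$, $|\beta_k'|\le1$, and $\beta_k(a)\to|a|$ as $k\to0$. Finally, set
$$m=\frac{2N}{2N-1},\qquad s=\frac{2N}{2N-3},\qquad\text{so that}\quad m<N'<s,\quad \frac1m=\frac1s+\frac1N .$$

**Lemma 2.1 (Local regularity).** *Assume (H). Every v.w.s. belongs to $W^{1,m}_{loc}(\Omega)$. Moreover, there is $\varepsilon_0=\varepsilon_0(N)>0$ such that, if $B\Subset\Omega$ is a ball of radius $\ell$ with $\|u\|_{L^N(B)}\le\varepsilon_0$, then*
$$\ell^{1/2}\|\omega\|_{L^s(\frac12B)}+\|\omega\|_{L^{N'}(\frac12B)}\le C_N\int_B\big(\ell^{-1}|\omega|+\ell|L\omega|\big).\tag{2}$$

*Proof.* Let $\mathcal G$ be the Dirichlet Green operator of a ball $B\Subset\Omega$. Classically, $\mathcal G$ maps $L^1$ to $W_0^{1,m}$, while $\mathcal G\operatorname{div}$ maps $L^q$ to $W^{1,q}_0$ for $1<q<\infty$, and $L^1$ to $L^{N',\infty}$. Hence $\mathcal Kw=\mathcal G\operatorname{div}(uw)$ has norm at most $C\|u\|_{L^N(B)}$ on $W^{1,m}_0$ and on $L^{s_0}$, $N'<s_0<\infty$. On $L^{N',\infty}$ its norm is at most $C\|u\|_{L^{N,1}(B)}$. By scaling, these constants do not depend on $B$.

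Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\frac12B$. The function $w=\zeta^3\omega$ satisfies $w+\mathcal Kw=\mathcal GR$, where
$$R=Lw=\zeta^3L\omega-2\operatorname{div}(\omega\nabla\zeta^3)+\omega\Delta\zeta^3+\omega\,u\cdot\nabla\zeta^3 .$$
Here $\mathcal GR\in W_0^{1,m}$. If $B$ is small, $\mathcal K$ is a strict contraction both on $W^{1,m}_0$ and on the space $L^{s_0}$ or $L^{N',\infty}$ given by Definition 1.1. The Neumann series for $w$ then converges in both spaces. Thus $\omega\in W^{1,m}_{loc}\subset L^s_{loc}$.

To prove (2), rescale to $\ell=1$, and choose $\varepsilon_0\le1$ so that $\|\mathcal K\|\le1/2$ on $W^{1,m}_0$. With norms taken on $B$,
$$\|w\|_s\le C\big(\|L\omega\|_1+\|\omega\|_1+\|\zeta^2\omega\|_{N'}\big),\qquad \|\zeta^2\omega\|_{N'}\le\|w\|_s^{2/3}\|\omega\|_1^{1/3}.$$
Young's inequality gives (2). ∎

For a v.w.s. $\omega$, put
$$e_k=k^{-1}\big(|\nabla T_k\omega|^2+V\omega\,T_k\omega\big)\ge0 .$$
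Note that $k^{-1}V\omega T_k\omega$ increases to $V|\omega|$ as $k\downarrow0$. The next lemma is the local Kato inequality of [6] with the dissipation term retained.

**Lemma 2.2 (Kato's inequality).** *Assume (H). For every v.w.s. $\omega$ and every Lipschitz $\phi\ge0$ with compact support in $\Omega$,*
$$\int e_k\phi+\int\big(\nabla\beta_k(\omega)-\beta_k(\omega)u\big)\cdot\nabla\phi\le\int|f|\phi.\tag{3}$$

*Proof.* By a partition of unity we may suppose that $\phi$ is supported in $\frac12B$, with $B$ as in (2). Keep the notation of the preceding proof. We now know that $R\in L^1(B)$.

Let $u_j$ be mollifications of $u$, and let $R_j\in C_c^\infty(B)$ tend to $R$ in $L^1$. Solve $-\Delta w_j+u_j\cdot\nabla w_j=R_j$ in $B$ with zero boundary values. The corresponding operators $\mathcal K_j$ converge to $\mathcal K$ in norm on $W^{1,m}_0$. Therefore $w_j=(I+\mathcal K_j)^{-1}\mathcal GR_j\to w$ in $W_0^{1,m}$. Testing with $\beta_k'(w_j)\phi$ gives
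$$\frac1k\int_{|w_j|<k}|\nabla w_j|^2\phi+\int\big(\nabla\beta_k(w_j)-\beta_k(w_j)u_j\big)\cdot\nabla\phi=\int R_j\beta_k'(w_j)\phi .$$
Pass to a subsequence along which $w_j$ and $\nabla w_j$ converge a.e. Fatou's lemma applies to the first term, and the other terms converge. Since $w=\omega$ and $R=f-V\omega$ on $\frac12B$, we obtain (3). ∎

**Lemma 2.3.** *Let $\omega\in W^{1,1}_{loc}(\Omega)$ and $\tau>0$. If $\int_{\delta<\tau}|\omega|/\delta\le D$ and $\int\delta|\nabla T_k\omega|^2\le Dk$ for all $k>0$, then $\|\omega\|_{N',\infty}\le C_\tau D$.*

*Proof.* For $w=T_k\omega$ we have $\int_{\delta<\tau}w^2/\delta\le Dk$. Poincaré's inequality applied to $\eta_{\tau/2}w$ then gives $\int_\Omega w^2/\delta\le CDk$. By the Cauchy–Schwarz inequality, $\|w^2\|_{W^{1,1}(\Omega)}\le CDk$. Sobolev's inequality yields $k^2|\{|\omega|\ge k\}|^{1/N'}\le CDk$. ∎

We shall also use two standard facts.

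* **Truncations** [4]. If $w\in H^1_0(\Omega)$ and $\int|\nabla T_kw|^2\le Mk$ for all $k>0$, then $\|w\|_{W_0^{1,q}}\le C_qM$ for $1\le q<N'$. For fixed $M$, these functions therefore form a relatively compact subset of $L^s(\Omega)$.
* **Iteration** [7, Lemma 6.1]. Let $Y\ge0$ be bounded on $[t,2t]$, and suppose that $Y(b)\le\frac12Y(a)+C_1(b-a)^{-r}+C_2$ whenever $t\le a<b\le2t$, where $r>0$ and $C_1,C_2\ge0$. Then $Y(2t)\le C_r(C_1t^{-r}+C_2)$.

## 3. Existence and regularity results for the dual problem

The direct and dual equations differ only in the sign of $u$, so the first result applies to both.

**Proposition 3.1 (Bounded data).** *Assume (H) and let $f\in L^\infty(\Omega)$. Then (1) has a v.w.s. $\omega\in H^1_0\cap L^\infty$, nonnegative if $f\ge0$, such that*
$$\int V|\omega|\le\|f\|_1,\qquad\int|\nabla T_k\omega|^2\le k\|f\|_1\quad\forall k>0.\tag{4}$$

*Proof.* Solve the Dirichlet problem in $D_{1/j}$, with $u$ mollified at scale $1/(2j)$ and $V$ replaced by $V_j=\min(V,j)$. Extend the solution $\omega_j$ by zero.

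The convective term vanishes when we test with $\omega_j$, $T_k\omega_j$, $\omega_j-T_k\omega_j$ or $(\omega_j)_-$. These choices give, respectively, a uniform $H^1_0$ bound, the estimates (4) with $V_j$, Stampacchia's uniform $L^\infty$ bound, and the sign property. A subsequence converges weakly in $H_0^1$ and a.e. We pass to the limit by dominated convergence in the equation and by lower semicontinuity in (4). ∎

The next result removes the smallness assumption from the corresponding estimate in [6].

**Proposition 3.2 (Regularity in $W^2L^{N,1}$ for large flows).** *Let $u\in L^{N,1}(\Omega)^N$ be divergence free. For each $g\in L^{N,1}(\Omega)$ there is $\psi\in W^2L^{N,1}\cap H^1_0$ with $L^*\psi=g$ and $\|\nabla\psi\|_\infty\le C\|g\|_{N,1}$. If $g\ge0$, then $\psi\ge0$.*

*Proof.* Let $\mathcal C=\{\psi\in C^1(\overline\Omega):\psi=0\text{ on }\partial\Omega\}$. By the Agmon–Douglis–Nirenberg estimates, interpolation and the Sobolev–Lorentz embedding, the Green operator $\mathcal G$ of $\Omega$ maps $L^{N,1}$ boundedly into $W^2L^{N,1}\cap H_0^1\subset\mathcal C$ (see [6, Section 3.2]).

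Thus $\mathcal S\psi=\mathcal G(u\cdot\nabla\psi)$ has norm at most $C\|u\|_{N,1}$ on $\mathcal C$. For a bounded field, $\mathcal S$ takes values in $W^{2,2N}$ and is compact on $\mathcal C$. Bounded fields are dense in $L^{N,1}$, so $\mathcal S$ is always compact.

Suppose that $\psi-\mathcal S\psi=\mathcal Gg$ with $g\ge0$. Test $L^*\psi=g$ with $(\psi+\varepsilon)_-$, which has compact support. The convective term vanishes, and we get $\psi\ge-\varepsilon$ for all $\varepsilon>0$. Hence $\psi\ge0$. In particular $I-\mathcal S$ is injective, and the Fredholm alternative completes the proof. ∎

## 4. Very weak solutions without boundary condition

**Theorem 4.1 (Optimal condition for existence and uniqueness).** *Let $X$ be $L^{N,1}(\Omega)$ or $L^p(\Omega)$, $1\le p\le\infty$. Let $v:(0,\infty)\to[0,\infty)$ be nonincreasing. The following are equivalent.*

**(a)** *For all $u,V$ satisfying (H) with $u\in X^N$ and $V\ge v(\delta)$, and all $f\in L^1(\Omega;\delta)$, equation (1) has exactly one v.w.s.*

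**(b)** *One of the following holds:*

1. *$X=L^{N,1}$ or $X=L^p$ with $p>N$, and $\int_0^1tv(t)\,dt=\infty$;*
2. *$X=L^p$ with $\frac{N-1}2<p\le N$, and $\liminf_{t\to0}t^{r_p}v(t)>0$.*

*When these statements hold, $f\ge0$ implies $\omega\ge0$, and*
$$\|\omega\|_{N',\infty}+\|V\omega\|_\delta\le C\|f\|_\delta,\tag{5}$$
*with $C$ independent of $V$ and $f$. When (b) fails, (a) fails already for a locally bounded $V$ and a flow which is smooth in $\Omega$ and lies in the closure of $\mathcal V$ in $X^N$.*

To prove that (b) implies (a), it is enough to establish (5) for **every** v.w.s. Uniqueness then follows by linearity. For existence, let $\omega_j$ be given by Proposition 3.1 with datum $T_jf$. By (5), $(\omega_j)$ is a Cauchy sequence in $L^{N',\infty}$ and $(V\omega_j)$ is a Cauchy sequence in $L^1(\Omega;\delta)$. By (2), $(\omega_j)$ also converges in $L^s_{loc}$. Its limit is a v.w.s., and it is nonnegative if $f\ge0$.

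We prove (5) in Sections 4.1 and 4.2, where $\omega$ denotes an arbitrary v.w.s. The converse implication is proved in Section 4.3.

### 4.1. The a priori estimate for a flow in $L^{N,1}$ or in $L^N$

We first enlarge the class of test functions, using the cutoff argument of [5, 6] along a suitable sequence.

**Lemma 4.2.** *Assume that $V\ge v(\delta)$, $\int_0^1tv(t)\,dt=\infty$ and $u\omega\in L^1(\Omega)^N$. If $0\le\psi\in W^2L^{N,1}\cap H^1_0$, then*
$$\int e_k\psi+\int\beta_k(\omega)L^*\psi\le\int|f|\psi.\tag{6}$$

*Proof.* Put $A_t=\int_{t<\delta<2t}|\omega|$. By Fubini's theorem, $\int_0^1v(2t)A_t\,dt\le\|V\omega\|_\delta<\infty$. Since $\int_0^1tv(2t)\,dt=\infty$, we have $A_t/t\to0$ along some sequence $t\to0$.

Take $\phi=\psi\eta_t$ in (3) and integrate by parts. As $\nabla\psi$ is bounded and $\psi\le C\delta$,
$$|L^*(\psi\eta_t)-\eta_tL^*\psi|\le C(t^{-1}+|u|)\mathbf 1_{\{t<\delta<2t\}}.$$
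Since also $\omega L^*\psi\in L^1(\Omega)$, we obtain (6) along the chosen sequence. ∎

*Proof of (5) in case (b)1.* Since $L^p\subset L^{N,1}$ for $p>N$, we have $u\in L^{N,1}$, and so $u\omega\in L^1$. Given a measurable set $E$, use in (6) the solution of $L^*\psi=\mathbf 1_E$ from Proposition 3.2, and let $k\to0$. This gives $\int_E|\omega|\le C|E|^{1/N}\|f\|_\delta$, which is the first half of (5). The choice $\psi=\varphi_1$ then gives
$$\int V|\omega|\varphi_1\le C\|f\|_\delta+C\|u\|_{N,1}\|\omega\|_{N',\infty}\le C\|f\|_\delta .\qquad∎$$

*Proof of (5) in case (b)2 with $p=N$.* Let $\tau<t_*/2$ be so small that $V\ge c\delta^{-2}$ on $\{\delta<2\tau\}$ and $\|u\|_{L^N(\delta<2\tau)}\le\varepsilon_0$. Choose balls $B(x,\delta(x)/2)$, with $\delta(x)<\tau$, which have bounded overlap and whose halves cover $\{\delta<\tau\}$. Summing (2) gives
$$\|\omega\|_{L^{N'}(\delta<\tau)}\le C\int_{\delta<2\tau}\Big(\frac{|\omega|}\delta+\delta|L\omega|\Big)\le C_1\int_{\delta<2\tau}(V|\omega|+|f|)\delta,$$
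with $C_1$ independent of $\tau$. In particular $u\omega\in L^1(\Omega)^N$.

Let $\psi=\delta-\delta^2/(2\tau)$ on $\{\delta<\tau\}$, and $\psi=\tau/2$ elsewhere. Then $\psi\in W^{2,\infty}$, $\psi\le\delta$, and $\psi\ge\delta/4$ on $\{\delta<2\tau\}$. For small $\tau$,
$$L^*\psi\ge(\tau^{-1}-C-|u|)\mathbf 1_{\{\delta<\tau\}}\ge-|u|\mathbf 1_{\{\delta<\tau\}}.$$
Therefore (6) yields
$$\int e_k\psi\le\|f\|_\delta+C_1\|u\|_{L^N(\delta<\tau)}\Big(4\int V|\omega|\psi+\|f\|_\delta\Big).$$
Fix $\tau$ with $C_1\|u\|_{L^N(\delta<\tau)}\le1/8$. Letting $k\to0$ and absorbing, we get $\int V|\omega|\psi\le C\|f\|_\delta$. It follows that $\int e_k\psi\le C\|f\|_\delta$ for every $k$. Since $\psi$ is comparable to $\delta$, Lemma 2.3 gives (5). ∎

### 4.2. The a priori estimate for a flow in $L^p$ with $(N-1)/2<p<N$

Put $\theta=n/(2p)\in(0,1)$ and $r=r_p$. Then
$$r=\frac{1+1/p}{1-\theta}>2 .$$
Fix $\sigma$ with $\frac12<\sigma<1-\frac1r$. The proof relies on the following bound for the flux through well-chosen level surfaces of $\delta$.

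**Lemma 4.3 (Good slices).** *Let $0<a<b\le t_*$, $h=b-a$ and $\Sigma=\{a<\delta<b\}$. Let $\omega\in W^{1,1}(\Sigma)$ and $A=\int_\Sigma|\omega|$, and suppose that $\int_\Sigma|\nabla T_k\omega|^2\le Mk$ for all $k>0$. Then there is a set $E\subset(a,b)$ of positive measure such that, for $t\in E$,*
$$\int_{S_t}\big(|\nabla\omega|+|u||\omega|\big)\le\frac Ch A^{1-\sigma}(A+M)^\sigma+\frac{C\|u\|_{L^p(\Sigma)}}{h^{1+1/p}}A^{1-\theta}(A+M)^\theta,\tag{7}$$
*where $C=C(\Omega,p,\sigma)$.*

*Proof.* We may assume $A>0$. Multiplying $\omega$ by a positive constant multiplies $A$ and $M$ by that constant, so we may also assume $A=h$. Put $\Lambda=1+M/A$. Summing over the sets $\{2^jk\le|\omega|<2^{j+1}k\}$, $j\ge0$, gives
$$\int_{\Sigma\cap\{|\omega|\ge k\}}|\omega|^{-1-\varepsilon}|\nabla\omega|^2\le C_\varepsilon h\Lambda k^{-\varepsilon}\qquad(k,\varepsilon>0).\tag{8}$$

If $G\ge0$, the coarea formula and Chebyshev's inequality give $\int_{S_t}G\le10h^{-1}\int_\Sigma G$ outside a set of $t$ of measure at most $h/10$. We shall use this for six functions $G$, and $E$ will be the set of remaining $t$, up to a null set. The first two functions are $|\omega|$ and $|u|^p$, so that
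$$\int_{S_t}|\omega|\le10,\qquad\|u\|_{L^p(S_t)}\le Ch^{-1/p}\|u\|_{L^p(\Sigma)}.$$

Let $1\le q<\infty$ with $q>n/2$. We claim that one more function $G$ gives
$$\|\omega\|_{L^{q'}(S_t)}\le C\Lambda^{n/(2q)}.\tag{9}$$
Choose $\gamma\in(0,\frac12)$ so close to $\frac12$ that $\mu=n(\frac12-\frac\gamma{q'})<1$. Set
$$k=\Lambda^{n/2},\qquad w=(|\omega|^\gamma-k^\gamma)_+ .$$
We have $w^2\le k^{2\gamma-1}|\omega|$, and (8) gives $\int_\Sigma|\nabla w|^2\le Ch\Lambda k^{2\gamma-1}$. Thus $w\in H^1(S_t)$ for a.e. $t$. Taking $G=|\nabla w|^2$, we obtain
$$\|w\|^2_{L^2(S_t)}\le Ck^{2\gamma-1},\qquad\|w\|_{H^1(S_t)}^2\le C\Lambda k^{2\gamma-1}.$$
The Gagliardo–Nirenberg inequality on the compact $n$-dimensional surface $S_t$ gives
$$\|w\|^2_{L^{q'/\gamma}(S_t)}\le C\|w\|_{L^2}^{2(1-\mu)}\|w\|_{H^1}^{2\mu}\le Ck^{2\gamma-1}\Lambda^\mu=C\Lambda^{n\gamma/q}.$$
This includes $q=1$, in which case $n=1$ and $\mu=\frac12$. Moreover, $\|\min(|\omega|,k)\|_{L^{q'}(S_t)}\le Ck^{1/q}$. Since $|\omega|\le C\min(|\omega|,k)+Cw^{1/\gamma}$, the claim follows.

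Estimate (9) with $q=p$ and Hölder's inequality bound $\int_{S_t}|u||\omega|$ as required.

For the gradient, take $\varepsilon>0$ so small that $\frac12+\frac{n\varepsilon}4\le\sigma$ and $1+\frac1\varepsilon>\frac n2$. Estimate (9) with $q'=1+\varepsilon$ gives $\int_{S_t}|\omega|^{1+\varepsilon}\le C\Lambda^{n\varepsilon/2}$. The last two functions $G$ are $|\nabla T_1\omega|^2$ and $\mathbf 1_{\{|\omega|\ge1\}}|\omega|^{-1-\varepsilon}|\nabla\omega|^2$. Their integrals over $S_t$ are at most $C\Lambda$. By the Cauchy–Schwarz inequality,
$$\int_{S_t}|\nabla\omega|\le C\Lambda^{1/2}+C\Lambda^{1/2}\Big(\int_{S_t}|\omega|^{1+\varepsilon}\Big)^{1/2}\le C\Lambda^\sigma.\qquad∎$$

*Proof of (5) in case (b)2 with $p<N$.* Define the nonincreasing functions
$$Y(t)=\sup_{k>0}\frac1k\int_{D_t}|\nabla T_k\omega|^2+\int_{D_t}V|\omega|,\qquad F(t)=\int_{D_t}|f|.$$
By (3), $Y(t)$ is finite for $t>0$. Let $\tau<t_*/2$ be such that $V\ge c\delta^{-r}$ on $\{\delta<2\tau\}$. Let $0<t\le\tau$ and $t\le a<b\le2t$, and put again $A_t=\int_{t<\delta<2t}|\omega|$.

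Apply Lemma 4.3 with $M=Y(a)$, and use in (3) the Lipschitz function
$$\phi(x)=\frac{|E\cap(0,\delta(x))|}{|E|}.$$
It equals $1$ on $D_b$, vanishes outside $D_a$, and satisfies $|\nabla\phi|=\mathbf 1_E(\delta)/|E|$. Hence
$$Y(b)\le2F(t)+\frac2{|E|}\int_E\int_{S_{t'}}\big(|\nabla\omega|+|u||\omega|\big)\,dt'.$$
By (7) and Young's inequality,
$$Y(b)\le2F(t)+\tfrac12\big(A_t+Y(a)\big)+C\Big(h^{-\frac1{1-\sigma}}+\|u\|_{L^p(\delta<2\tau)}^{\frac1{1-\theta}}h^{-r}\Big)A_t .$$
Since $h\le\tau\le1$ and $1/(1-\sigma)<r$, this implies
$$Y(b)\le\tfrac12Y(a)+\frac{\varepsilon(\tau)A_t}{(b-a)^r}+2F(t),\qquad\varepsilon(\tau)=C\Big(\tau^{r-\frac1{1-\sigma}}+\|u\|_{L^p(\delta<2\tau)}^{\frac1{1-\theta}}\Big).$$
Note that $\varepsilon(\tau)\to0$ as $\tau\to0$. The iteration lemma and the lower bound on $V$ give
$$Y(2t)\le C\varepsilon(\tau)\int_{t<\delta<2t}V|\omega|+CF(t).$$

Integrate over $t\in(0,\tau)$ and put $\psi=\min(\delta/2,\tau)$. By Fubini's theorem, for every $k>0$,
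$$\frac1k\int|\nabla T_k\omega|^2\psi+\int V|\omega|\psi\le C\varepsilon(\tau)\int V|\omega|\psi+C\|f\|_\delta,$$
with $C$ independent of $\tau$. The integral on the right is finite by Definition 1.1. We fix $\tau$ with $C\varepsilon(\tau)\le1/2$ and absorb it. Lemma 2.3 then gives (5). ∎

### 4.3. Necessity of the conditions on the potential

Suppose first that $\int_0^1tv(t)\,dt<\infty$. Take $u=0$ and $V=v(\delta)$, so that $V\in L^1(\Omega;\delta)$. Let $V_j=\min(V,j)$, and solve $-\Delta\omega_j+V_j\omega_j=0$ with $\omega_j=1$ on $\partial\Omega$. Then
$$0\le\omega_j\le1,\qquad\int\omega_j(\lambda_1+V_j)\varphi_1=\lambda_1\int\varphi_1 .$$
Since $V_j\varphi_1\to V\varphi_1$ in $L^1$, a weak-$*$ limit of $(\omega_j)$ is a nonzero v.w.s. with $f=0$. Thus (a) fails.

The remaining cases of Theorem 4.1 are covered by the following result.

**Proposition 4.4 (Nonexistence).** *Let $1\le p\le N$. Assume either that $p\le n/2$, or that $p>n/2$ and $\liminf_{t\to0}t^{r_p}v(t)=0$. Then there are a smooth flow in the $L^p$ closure of $\mathcal V$, a locally bounded $V\ge v(\delta)$, and $f\in L^1(\Omega;\delta)$ for which (1) has no v.w.s.*

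The proof relies on a compactly supported construction.

**Lemma 4.5.** *Under the same assumptions, let $\varepsilon>0$. There are a compact set $K\subset\{0<\delta<\varepsilon\}$, functions $u\in\mathcal V$ and $W\in C_c^\infty(\Omega)$ supported in $K$, and a bounded function $U\ge v(\delta)$ on $K$, such that*
$$\|u\|_p\le\varepsilon,\qquad\|LW+UW\|_\delta<\varepsilon\|UW\|_\delta .$$

Place the origin on $\partial\Omega$, with inner normal $e_N$. Near the origin, the signed distance to $\partial\Omega$ is $x_N+O(|x|^2)$.

*Proof for $p<N$: a thin rotating ring.* Fix a small $\alpha>0$. Consider the circle of radius $R$ and centre $(1+\alpha)Re_N$ in the $(x_1,x_N)$-plane. Let $d$ be the distance to this circle, and let $\vartheta$ be the polar angle about its centre, measured from the lowest point. Put
$$t=\alpha R/2,\qquad w^{-2}=\max\big(v(t),16t^{-2}\big),\qquad K=\{d\le2w\}.$$
For small $R$, we have $|\delta-R(1+\alpha-\cos\vartheta)|\le\alpha R/2$ on $K$. In particular $t\le\delta\le4R$ on $K$.

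Choose a smooth $2\pi$-periodic function $H$, equal to $e^{-\vartheta}$ on $[\alpha,2\pi]$, with $\int_0^\alpha(|H|+|H'|)\le C$. The function $W=\chi(2d/w)H(\vartheta)$ satisfies $|\Delta W|\le C_\alpha w^{-2}$ for some $C_\alpha\ge1$. Set
$$U=C_\alpha\alpha^{-1}w^{-2},\qquad u=U\chi(d/w)\,\partial_\vartheta,$$
where $\partial_\vartheta$ is the rotation field. Then $U\ge v(\delta)$ on $K$. Since $d$ is invariant under the rotation, $u\in\mathcal V$ and
$$LW+UW=-\Delta W+U\chi(2d/w)(H'+H).$$
The last term is supported where $0\le\vartheta\le\alpha$, and there $\delta\le C\alpha R$. Consequently
$$\|LW+UW\|_\delta\le C\alpha\,UR^2w^n,\qquad\|UW\|_\delta\ge c\,UR^2w^n,$$
with $c,C$ independent of $\alpha$ and $R$. Fix $\alpha$ with $C\alpha<c\varepsilon$.

Finally,
$$\|u\|_p^p\le C(UR)^pRw^n\le C'_\alpha\,t^{p+1}w^{n-2p}.$$
If $p\le n/2$, this tends to $0$ with $t$. Otherwise it equals $C'_\alpha(t^{r_p}w^{-2})^{p-n/2}$. This tends to $0$ along a sequence $t\to0$, by the hypothesis and because $r_p>2$. ∎

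*Proof for $p=N$: a weak flow acting over many scales.* We first work in the half-space $\{x_N>0\}$. Let $\mathbb S_+$ be the upper unit hemisphere, and put
$$P=x_N|x|^{-N},\qquad\nabla^\perp\Psi=(\partial_N\Psi)e_1-(\partial_1\Psi)e_N .$$
Choose $\Psi\in C_c^\infty(\mathbb S_+)$ with $\int_{\mathbb S_+}\Psi\,\partial_1P=\int_{\mathbb S_+}x_NP$, and extend it homogeneously with degree $0$. We have
$$x_N\nabla^\perp\Psi\cdot\nabla P+\Psi\,\partial_1P=\operatorname{div}\big(x_NP\,\nabla^\perp\Psi+P\Psi e_1\big).$$
The field on the right is homogeneous of degree $1-N$, so its divergence has integral zero on $\mathbb S_+$. Hence $\nabla^\perp\Psi\cdot\nabla P+P$ is orthogonal to $x_N$ on $\mathbb S_+$.

On functions homogeneous of degree $1-N$, the Laplacian acts as $\Delta_{\mathbb S}+N-1$, whose Dirichlet kernel on $\mathbb S_+$ is spanned by $x_N$. The Fredholm alternative therefore gives a function $Q$, homogeneous of degree $1-N$, smooth on $\overline{\mathbb S_+}$ and zero on its boundary, such that
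$$-\Delta Q+\nabla^\perp\Psi\cdot\nabla P+|x|^{-2}P=0.\tag{10}$$

Let $g\in C^\infty(\mathbb R)$ be positive on $(0,1)$ and zero elsewhere. By cutting off $1+Ng'/g$ near $0$ and $1$, we find $b\in C_c^\infty(0,1)$ with $\|Ng'+g-bg\|_1<\frac\varepsilon2\|g\|_1$. For large $T$, evaluate $g$ and $b$ at $T^{-1}\log|x|$, and put
$$u=T^{-1}\nabla^\perp(b\Psi),\qquad U=T^{-1}|x|^{-2},\qquad W=gP+T^{-1}bgQ .$$
Both $u$ and $W$ are supported in $\{1\le|x|\le e^T\}$. Since $|u|\le C/(T|x|)$, we have $\|u\|_N^N\le CT^{1-N}$.

A direct computation gives $-\Delta(gP)=(NT^{-1}g'-T^{-2}g'')|x|^{-2}P$. Together with (10), this yields
$$LW+UW=T^{-1}(Ng'+g-bg)|x|^{-2}P+O\big(T^{-2}|x|^{-N-1}\big).$$
With $c_N=\int_{\mathbb S_+}x_N^2$, it follows that
$$\int|LW+UW|\,x_N=c_N\|Ng'+g-bg\|_1+O(T^{-1}),\qquad\int U|W|\,x_N=c_N\|g\|_1+O(T^{-1}).$$
Fix $T$ so large that both required inequalities hold with $x_N$ in place of $\delta$.

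Multiplying $W$ by $1-\chi(x_N/\tau)$ changes these integrals by $O(\tau)$, because $|W|\le Cx_N$ and $u$ vanishes near $\{x_N=0\}$. We may thus assume that $u$ and $W$ are supported in a compact subset $K_0$ of the open half-space.

Now replace $W$ by $W(x/R)$ and $u$ by $R^{-1}u(x/R)$, keep $U$, and let $K=RK_0$. This preserves $\|u\|_N$ and the ratio of the two integrals. As $R\to0$, the set $K$ lies in $\Omega$ and $\delta/x_N\to1$ uniformly on it. Moreover, $\delta\ge cR$ and $U\ge cR^{-2}$ on $K$. Since $\liminf_{t\to0}t^2v(t)=0$, we have $U\ge v(cR)\ge v(\delta)$ on $K$ for arbitrarily small $R$. ∎

*Proof of Proposition 4.4.* Apply Lemma 4.5 successively with $\varepsilon=t_j$, choosing $t_{j+1}<t_j/2$ so that $K_j\subset\{2t_{j+1}<\delta<t_j\}$. Put $u=\sum_ju_j$. Let $V=U_j$ on $K_j$, and $V=v(\delta)+\delta^{-3}$ elsewhere.

Uniqueness holds for these coefficients. Indeed, let $\omega$ be a v.w.s. with $f=0$. Since $u=0$ on $\{t_j<\delta<2t_j\}$, inequality (3) gives
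$$\int e_k\eta_{t_j}\le Ct_j^{-2}\int_{t_j<\delta<2t_j}|\omega|\le C\int_{t_j<\delta<2t_j}V|\omega|\delta\longrightarrow0 .$$
Hence $e_k=0$ for all $k$, and $\omega=0$.

Suppose that a v.w.s. existed for every $f$. The linear map $f\mapsto(\omega,V\omega)$, from $L^1(\Omega;\delta)$ to $L^{N',\infty}\times L^1(\Omega;\delta)$, would have closed graph, because $u$ and $V$ are locally bounded. It would therefore be bounded. This is contradicted by the solutions $W_j$. ∎

The proof of Theorem 4.1 is complete.

**Remark 1.** In the construction for $p=N$, one also has $\|u\|_{N,q}\le CT^{1/q-1}$. Hence $L^{N,1}$ cannot be replaced in (b)1 by any $L^{N,q}$ with $q>1$.

### 4.4. Loss of uniqueness when the potential is bounded from above by $C\delta^{-r}$, $r<r_p$

The exponent $r_p$ is also optimal for uniqueness alone. For $p=N$ this follows from the beginning of Section 4.3. For $p<N$ we use a narrow jet issuing from a boundary point. The use of subsolutions carried by the flow follows the spirit of the parabolic examples in [1]. We set $r_p=\infty$ for $p\le n/2$.

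**Theorem 4.6 (Nonuniqueness).** *Let $1\le p<N$ and $r<r_p$. There is a smooth flow in the $L^p$ closure of $\mathcal V$ with the following property. For every measurable $V$ with $0\le V\le C\delta^{-r}$, equation (1) with $f=0$ has a nonzero nonnegative v.w.s.*

*Proof.* We may assume $r>2$. Choose $\rho\in(r,r_p)$, so that $p(\rho-1)<1+n\rho/2$. Then choose $\gamma$ with
$$\max(r,\rho-1)<2\gamma<\rho,\qquad p(\rho-1)<1+n\gamma .$$
In the coordinates of Section 4.3, write $x=(y,z)$ with $z=x_N$, and put
$$\xi=|y|z^{-\gamma},\qquad J_i=\{0<z<iz_0,\ \xi<i\}.$$
Since $\gamma>1$, for small $z_0$ we have $J_8\subset\Omega$ and $z/2\le\delta\le2z$ on $J_8$. Define, with extension by zero outside $J_2$,
$$Z=n^{-1}z^{1-\rho}\chi(\xi)\chi(z/z_0)\,y,\qquad u=(-\partial_zZ,\operatorname{div}_yZ).$$
The field $u$ is smooth and divergence free in $\Omega$, and $|u|\le Cz^{1-\rho}\mathbf 1_{J_2}\in L^p$. Replacing $Z$ by $(1-\chi(z/\tau))Z$ gives fields in $\mathcal V$ with the same bound, and these converge to $u$ in $L^p$.

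In $J_1$ we have
$$u=z^{-\rho}\Big(\frac{\rho-1}ny,\ z\Big),\qquad u\cdot\nabla\xi^2=-2\kappa z^{-\rho}\xi^2,\qquad\kappa=\gamma-\frac{\rho-1}n .$$
For $z_1<z_0$, put $g=(z/z_1)^{\rho-2\gamma}$. On $J_1\cap\{z\le z_1\}$,
$$u\cdot\nabla g=(\rho-2\gamma)z_1^{2\gamma-\rho}z^{-2\gamma},\qquad|\Delta g|+|\Delta\xi^2|+V\le Cz^{-2\gamma},$$
with $C$ independent of $z_1$. We fix $z_1$ so small that, on this set,
$$u\cdot\nabla g\ge2\big(|\Delta g|+|\Delta\xi^2|+V\big).\tag{11}$$

*Case $N\ge3$.* Here $\kappa>0$. By (11), the function $\psi_0=\frac12(1+g)-\xi^2$ satisfies $\psi_0\le1$ and $L^*\psi_0\le-V$ on $J_1\cap\{z<z_1\}$. Hence $\psi=(\psi_0)_+^3$ satisfies $(L^*+V)\psi\le0$ there. The functions
$$\phi_\tau=\psi\,\chi(4z/z_1)\big(1-\chi(z/\tau)\big)$$
belong to $C^2_c(\Omega)$, and for a fixed compact set $K\subset\Omega$,
$$(L^*+V)\phi_\tau\le C\mathbf 1_K+C\tau^{-\rho}\mathbf 1_{J_1\cap\{\tau<z<2\tau\}}.$$
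The integral of the last term is $O(\tau^{n\kappa})$.

Take bounded functions $f_j\ge0$ of integral $1$, compactly supported in $J_{1/2}\cap\{z<1/j\}$. On this set $\psi\ge4^{-3}$. Let $\omega_j\ge0$ be the bounded solutions of Proposition 3.1. Testing with $\phi_\tau$ and letting $\tau\to0$ gives $4^{-3}\le C\int_K\omega_j$ for large $j$. By (4), a subsequence converges in $L^s(\Omega)$ to some $\omega\ne0$ with $V\omega\in L^1(\Omega)$. The supports of the $f_j$ leave every compact set, so $\omega$ is a v.w.s. with $f=0$.

*Case $N=2$.* Here $2<\rho<4$, so $\kappa<0$ and $\gamma<2$. Let $W=(1-g-\xi^2)_+^3$ in $J_1$, and $W=0$ elsewhere. Then $W\in C^2(\Omega)$ and $0\le W\le1$. As above, (11) gives $(L+V)W\le0$.

For small $t$, solve $(L+V)\omega_t=0$ in $D_t$ with $\omega_t=W$ on $S_t$. By comparison, $W\le\omega_t\le1$. A weak-$*$ limit $\omega$ as $t\to0$ solves the equation in $\Omega$ and satisfies $W\le\omega\le1$. It remains to check that $V\omega\in L^1(\Omega;\delta)$.

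Let $\phi=\varphi_1\big(1-\chi(\xi/2)\chi(z/(2z_0))\big)$ in $J_4$, and $\phi=\varphi_1$ elsewhere. Then $\phi=0$ on $J_2$, and
$$|\Delta\phi|+V\delta\,\mathbf 1_{J_4}\le C+Cz^{1-2\gamma}\mathbf 1_{J_4}.$$
The right side is integrable because $\gamma<2$. On the support of $\phi$ we have $u=0$. On the part of $S_t$ lying in that support, $\omega_t$ vanishes and its outer normal derivative is nonpositive. Green's formula therefore gives
$$\int_{D_t}V\omega_t\phi=\int_{D_t}\phi\,\Delta\omega_t\le\int_{D_t}\omega_t\,\Delta\phi\le\int_\Omega|\Delta\phi| .$$
Thus $V\omega\delta$ is integrable outside $J_4$. It is integrable on $J_4$ because $\omega\le1$. ∎

### 4.5. Optimality of the local assumption on the flow

Zhikov [15] showed that interior singularities of a divergence-free flow can destroy uniqueness of $H_0^1$ solutions. For very weak solutions this happens already in $L^{N,\infty}$, as the following example of Serrin type [13] shows.

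**Proposition 4.7.** *There is a compactly supported divergence-free $u\in L^{N,\infty}(\Omega)^N$ with the following property. For every locally bounded $V\ge0$, the equation $L\omega+V\omega=0$ has a nonzero distributional solution with $u\omega$ and $V\omega$ integrable, and with $\omega\in L^{s_0}(\Omega)$ for some $s_0>N'$.*

*Proof.* With $\Psi$ as in (10), we seek $W=|x|^{1-N+\alpha}\Theta(x/|x|)$ such that
$$-\Delta W+\varepsilon\nabla^\perp\Psi\cdot\nabla W=0\quad\text{in }\{x_N>0\}.$$
Here $\Theta\in C^{2,1/2}(\overline{\mathbb S_+})$ vanishes on the boundary, and $\Theta-x_N$ is orthogonal to $x_N$. For $\varepsilon=0$, a solution is $(\Theta,\alpha)=(x_N,0)$. The linearization at this point is
$$(\dot\Theta,\dot\alpha)\mapsto-(\Delta_{\mathbb S}+N-1)\dot\Theta+N\dot\alpha\,x_N,$$
which is an isomorphism onto $C^{0,1/2}(\overline{\mathbb S_+})$. The implicit function theorem gives a branch of solutions, and (10) shows that $\alpha'(0)=1/N$. Fix a small $\varepsilon>0$, so that $0<\alpha<1$.

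Extend $\Psi$ and $W$ as odd functions of $x_N$. The distribution $-\Delta W+\varepsilon\operatorname{div}(W\nabla^\perp\Psi)$ on $\mathbb R^N$ is supported at the origin and is homogeneous of the non-integer degree $\alpha-N-1$. It is therefore zero.

Now place the origin inside $\Omega$. For small $\ell$, put
$$u=\varepsilon\nabla^\perp\big(\chi(|x|/(2\ell))\Psi\big),\qquad W_0=\chi(|x|/\ell)W .$$
Then $f=(L+V)W_0\in L^1(\Omega)$. Apply the approximation in the proof of Proposition 3.1 with data $T_jf$. The bounds (4) hold for the approximations, and $u\in L^{s'}$ because $s'=2N/3<N$. We thus obtain a solution $\widetilde\omega$ of $(L+V)\widetilde\omega=f$ with $V\widetilde\omega\in L^1$ and $\widetilde\omega\in W^{1,q}_0$ for all $q<N'$. On the other hand, $W_0\notin W^{1,q}$ for $q=N/(N-\alpha)<N'$. Hence $\omega=W_0-\widetilde\omega$ is nonzero and has the stated properties. ∎

### 4.6. Final remarks

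Theorem 4.1 characterizes the monotone lower bounds $v(\delta)$ that work for a whole space of flows. It does not characterize the individual pairs $(u,V)$ for which (1) is well posed. For uniqueness taken separately, Theorem 4.6 identifies the optimal power, and we have not studied logarithmic corrections to that power when $p\le N$.
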